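\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\def\calD{\mathcal{D}}
\def\calH{\mathcal{H}}
\def\calP{\mathcal{P}}
\def\eps{\varepsilon}
\def\half{\tfrac12}

\title{Maximum Independent Sets of Disks in Convex Position\\ in $(\max,+)$-Product Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of $n$ weighted disks in the plane is in \emph{convex position} if each disk touches the boundary of their convex hull. Tkachenko and Wang showed that a maximum-weight set of pairwise disjoint disks can then be found in $O(n^3\log n)$ time. We solve this problem in the time of one $(\max,+)$ product of $n\times n$ matrices. With recent algorithms for that product, this is $O(n^{2.993})$ deterministic time for arbitrary radii and real weights. We also show that the exponent of the product is the right one, unless maximum-weight cliques can be found polynomially faster than by the classical reduction to triangles. Two special cases admit much faster algorithms. The unweighted problem takes $O(n^{\omega+\eps})$ time, where $\omega\le 9/4$ is the exponent of matrix multiplication, and the weighted problem for congruent disks takes $O(n^2)$ time. Consequently, the \emph{dispersion problem} in convex position takes $O(n^{\omega+\eps})$ time for disks and $O(n^2\log n)$ time for points, in place of $O(n^3\log^2 n)$.
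\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\calD$ be a set of $n$ weighted disks in the plane. The \emph{disk graph} $G(\calD)$ has a vertex for each disk and an edge for each intersecting pair, so its \emph{independent sets} are the families of pairwise disjoint disks. Finding a largest such family is NP-hard already for congruent disks~\cite{CCJ}. It is therefore natural to ask which geometric restrictions make the problem easy, and how easy.

One such restriction is \emph{convex position}: every disk has a point on the boundary of the convex hull of $\calD$. For congruent disks in convex position, the work of Singireddy, Basappa, and Mitchell~\cite{SBM} gives an $O(n^6\log n)$-time algorithm, which Tkachenko and Wang~\cite{TW25} improved to $O(n^{37/11})$ expected time. The same authors~\cite{TW26} then obtained $O(n^3\log n)$ time for arbitrary radii and weights. To our knowledge, this is the best previous bound even for unweighted congruent disks. Their dynamic program builds the Voronoi diagram of the solution and has a subproblem for each triple of disks, so its table alone has cubic size.

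\subsection{Our results}

The $(\max,+)$ product of matrices $A$ and $B$ has entries $\max_l(A[i,l]+B[l,j])$. Let $\tau>2$ be any constant such that this product can be computed for $n\times n$ matrices in $O(n^\tau)$ time. Alman and Vassilevska Williams~\cite{AV} recently proved that one can take $\tau<3$; see also~\cite{SY}. By a theorem of Barouch Essayag and Zabokritskiy~\cite[Theorem~1.1]{BZ}, $\tau=2.993$ is achieved deterministically for real entries. Let $\omega$ be the exponent of ordinary matrix multiplication. It is the same over all fields of characteristic zero~\cite{BCS}, and a recent preprint shows $\omega\le9/4$~\cite{OpenAI}. Throughout, $\eps>0$ is an arbitrarily small constant.

\begin{enumerate}
\item \emph{The general case} (Section~\ref{sec:general}). A maximum-weight independent set can be computed in $O(n^\tau)$ time, hence in $O(n^{2.993})$ time. The key step is to order the disks by \emph{height} so that the highest disk of any solution separates the disks on its left from those on its right. Subproblems are then indexed by pairs, and every side condition involves only a pair. Without fast products, the same recurrence takes $O(n^3)$ time and $O(n^2)$ space.

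\item \emph{The unweighted case} (Section~\ref{sec:unweighted}). For integer weights between $1$ and $U$, the time drops to $O(Un^{\omega+\eps})$. In particular, a maximum independent set can be found in $O(n^{9/4+\eps})$ time.

\item \emph{The unit-disk case} (Section~\ref{sec:unit}). For congruent disks with real weights, $O(n^2)$ time suffices.

\item \emph{Lower bounds} (Section~\ref{sec:lower}). For every fixed $k$, finding a maximum-weight $3k$-clique in an $N$-vertex graph reduces to our problem on $O(N^{k+1})$ disks. The fastest algorithm that we know for that problem reduces it to a maximum-weight triangle~\cite{NP,AV} and takes $O(N^{\tau k})$ time. Thus any exponent below $\tau$ for our problem would beat that algorithm for all large $k$. The reduction also shows, with no hypothesis, that dynamic programs using only $\max$ and $+$ need $n^{3-o(1)}$ operations.
\end{enumerate}

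Section~\ref{sec:dispersion} applies the second and third results to the dispersion problem. For general algorithms, the optimality of the first result is conditional. We do not know whether the second and third are optimal. In particular, we leave open whether the unweighted problem can be solved in near-quadratic time.

\subsection{Related work}

Tkachenko and Wang~\cite{TW26b} recently showed how to find an independent set of size three in convex position in $O(n\log^2n)$ time. We order the disks along the hull as they do, and the first case in our proof of Lemma~\ref{lem:cross} is a familiar use of the triangle inequality that also appears there.

Disks in convex position define outerstring graphs. For these, Keil, Mitchell, Pradhan, and Vatshelle~\cite{KMPV} compute a maximum-weight independent set in time cubic in the number of segments of a given polygonal representation; Bose et al.~\cite{Bose} study several subclasses. Our first two algorithms use only that $G(\calD)$ avoids one ordered pattern on four vertices. Feuilloley and Habib~\cite{FH} classified grounded intersection graphs by such patterns. Bieli\'nski, Piecyk, and Rz\k{a}\.zewski~\cite{BPR} studied the complexity of independent set in hereditary classes of ordered graphs.

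Several of our tools are classical. Batching a recurrence into matrix products goes back to recursive Gaussian elimination~\cite{BH} and to Valiant's parser~\cite{Valiant}. Products with small integer entries are computed by encoding the entries as monomials~\cite{AGM}. Our reduction follows the plan of Abboud, Backurs, and Vassilevska Williams~\cite{ABV}, who proved lower bounds for parsing by splitting a clique into three parts. We realize it with the coordinates of Ford circles~\cite{Ford}, in which determinants are Penner's $\lambda$-lengths~\cite{Penner}.

\section{Preliminaries}
\label{sec:pre}

Disk $D_i$ is closed and has center $p_i$, radius $r_i\ge0$, and weight $W_i>0$. We write $W(S)$ for the total weight of a set $S$ and $W^*$ for the maximum weight of an independent set. We work in the real RAM and make no general position assumption. The problem is trivial if all radii are zero, so we assume that the convex hull $\calH$ of $\calD$ has an interior.

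For each disk, fix an \emph{anchor} $q_i\in D_i\cap\partial\calH$. We may take $q_i=p_i+r_iu$ for any unit vector $u$ with $\langle p_i-p_j,u\rangle\ge r_j-r_i$ for all $j$. Each inequality confines $u$ to an arc, so all anchors can be found by sorting in $O(n^2\log n)$ time. We number the disks $1,\ldots,n$ in the counterclockwise order of their anchors, breaking ties arbitrarily.

We identify a disk with its number, and the words \emph{left}, \emph{right}, and \emph{between} refer to this linear order; ``between'' is always strict. We write $i\sim j$, and call $i$ and $j$ \emph{neighbors}, if $i\ne j$ and $D_i\cap D_j\neq\emptyset$.

\begin{lemma}\label{lem:cross}
Let $i<j<k<l$. If $i\sim k$ and $j\sim l$, then $i\sim j$ or $k\sim l$.
\end{lemma}

\begin{proof}
Suppose that $i\not\sim j$ and $k\not\sim l$. Then no disk in either of the pairs $\{i,k\}$ and $\{j,l\}$ meets both disks of the other pair.

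Let $d_u(x)=|p_ux|-r_u$. If $d_u(x)+d_v(x)\le0$ for some point $x$, then $D_u$ meets $D_v$. Conversely, if $u\sim v$, this inequality holds on all of $\overline{p_up_v}$. Call $\overline{p_uq_u}$ the \emph{spoke} of $u$. Since $q_u$ is interior to no disk, every point $x$ of this spoke satisfies
\begin{equation}\label{eq:spoke}
d_u(x)=-|xq_u|\le d_v(x)\qquad\text{for all }v.
\end{equation}
The polygonal paths $q_ip_ip_kq_k$ and $q_jp_jp_lq_l$ lie in $\calH$ and their endpoints alternate on $\partial\calH$, so they share a point $x$. There are three cases.
\begin{itemize}
\item The point $x$ lies on $\overline{p_ip_k}$ and $\overline{p_jp_l}$. Then $d_i(x)+d_j(x)+d_k(x)+d_l(x)\le0$, so $i\sim j$ or $k\sim l$.

\item The point $x$ lies on the spoke of $u$ and on the middle segment $\overline{p_vp_w}$ of the other path. By~\eqref{eq:spoke}, both $d_u(x)+d_v(x)$ and $d_u(x)+d_w(x)$ are at most $d_v(x)+d_w(x)\le0$. Hence $u$ meets both $v$ and $w$.

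\item The point $x$ lies on the spokes of $u\in\{i,k\}$ and $v\in\{j,l\}$. We claim that one of $D_u,D_v$ contains the other; the larger one then meets both disks of the other pair. If $q_u=q_v$, both disks touch a supporting line of $\calH$ at that point from the same side, and the claim holds. Otherwise,~\eqref{eq:spoke} gives $|xq_u|=|xq_v|$, and so $r_u\le|p_uq_v|\le|p_ux|+|xq_v|=r_u$. Thus $x$ lies on two different radii of $D_u$, which means $x=p_u$. By symmetry $x=p_v$, and $D_u=D_v$.
\end{itemize}
Each case is a contradiction.
\end{proof}

Convexity was needed only for coinciding anchors. Hence the algorithms of Sections~\ref{sec:general} and~\ref{sec:unweighted} also apply to disks that lie in any Jordan region and touch its boundary at distinct points, if the order of these points is given.

\section{The general case}
\label{sec:general}

We describe the dynamic program in Section~\ref{sec:description}, prove its two lemmas in Section~\ref{sec:correct}, and evaluate it with matrix products in Section~\ref{sec:impl}.

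\subsection{Algorithm description}
\label{sec:description}

We say that a disk $u$ \emph{overhangs} a disk $w$, and write $u\to w$, if there is a disk $v$ such that $w$ is between $u$ and $v$, $u\sim v$, and $w\not\sim v$.

\begin{lemma}\label{lem:acyclic}
The relation $\to$ has no directed cycle.
\end{lemma}

We can therefore give the disks distinct \emph{heights} $h(u)\in\{1,\ldots,n\}$ such that $u\to w$ implies $h(u)>h(w)$. Heights have the following property, by the definition of $\to$.
\begin{equation}\label{eq:shield}
\text{If $w$ is between $u$ and $v$, $w$ is higher than $u$, and $u\sim v$, then $w\sim v$.}
\end{equation}

We also place a \emph{wall} at each of the positions $\half,\frac32,\ldots,n+\half$. A wall has infinite height and no neighbors, and is never part of a solution. An \emph{item} is a disk or a wall.

\paragraph{Subproblems.}
For items $i<j$, the \emph{pocket} $\calP(i,j)$ consists of the disks between $i$ and $j$ that are lower than both and are neighbors of neither. Let $f(i,j)$ be the maximum weight of an independent subset of $\calP(i,j)$. Then $W^*=f(\half,n+\half)$.

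\begin{lemma}\label{lem:relation}
If $\calP(i,j)=\emptyset$, then $f(i,j)=0$. Otherwise,
\begin{equation}\label{eq:relation}
f(i,j)=\max_{l\in\calP(i,j)}\bigl(f(i,l)+W_l+f(l,j)\bigr).
\end{equation}
\end{lemma}

\subsection{Algorithm correctness}
\label{sec:correct}

\begin{proof}[Proof of Lemma~\ref{lem:acyclic}]
Suppose first that $u<w$, $u\to w$, and $w\to u$. Then there are disks $v'<u$ and $v>w$ with $v'\sim w$, $u\sim v$, $v'\not\sim u$, and $w\not\sim v$. This contradicts Lemma~\ref{lem:cross}, so there is no cycle of length two.

Now take a shortest cycle, let $z$ be its rightmost disk, and let $y\to z\to y'$ be its arcs at $z$. We have $y\ne y'$. There is a disk $v>z$ with $y\sim v$ and $z\not\sim v$, and a disk $v'<y'$ with $z\sim v'$ and $y'\not\sim v'$.
\begin{itemize}
\item Let $y<y'$. If $y'\sim v$, then $y'\to z$. If $y'\not\sim v$, then $y\to y'$.
\item Let $y'<y$. If $y\not\sim v'$, then $z\to y$. If $y\sim v'$, then $y\to y'$.
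\end{itemize}
In every case we get either a cycle of length two or a shortcut that skips $z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:relation}]
Let $S$ be a nonempty independent subset of $\calP(i,j)$ with highest disk $l$. The disks of $S$ left of $l$ belong to $\calP(i,l)$, and those right of $l$ belong to $\calP(l,j)$. So $f(i,j)$ is at most the right side of~\eqref{eq:relation}.

Conversely, let $l\in\calP(i,j)$, and let $S_1\subseteq\calP(i,l)$ and $S_2\subseteq\calP(l,j)$ be independent. By~\eqref{eq:shield}, any neighbor of a disk of $S_1$ that lies right of $l$ is a neighbor of $l$. It is therefore neither $j$ nor a member of $S_2$. Symmetrically, no disk of $S_2$ is a neighbor of $i$. Hence $S_1\cup\{l\}\cup S_2$ is an independent subset of $\calP(i,j)$.
\end{proof}

\subsection{Algorithm implementation}
\label{sec:impl}

For $u<w$, we have $u\to w$ exactly when some $v$ satisfies both ``$u\sim v$'' and ``$v>w$ and $v\not\sim w$''. The case $u>w$ is symmetric. Thus two Boolean matrix products give the relation $\to$, and a topological sort gives the heights. A Boolean product is a special case of a $(\max,+)$ product.

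The \emph{level} of a pair of items is the smaller of their two heights. We keep a table $F(i,j)$, initially zero, for all pairs $i<j$ of finite level. The pairs on the right side of~\eqref{eq:relation} have level $h(l)$, which is less than the level of $(i,j)$. Filling in the table by increasing level therefore takes $O(n^3)$ time and $O(n^2)$ space.

\paragraph{Using fast products.}
For a disk $l$ and items $i,j$, define
\begin{align*}
A[i,l]&=F(i,l)+W_l &&\text{if $i<l$, $h(l)<h(i)$, and $l\not\sim i$,}\\
B[l,j]&=F(l,j) &&\text{if $l<j$, $h(l)<h(j)$, and $l\not\sim j$,}
\end{align*}
and let all other entries be $-\infty$. Then $A[i,l]+B[l,j]$ is finite if and only if $l\in\calP(i,j)$.

We run the following procedure on the range $L=\{1,\ldots,n\}$ of heights. If $|L|=1$, it returns. Otherwise, it splits $L$ into a lower half $L_1$ and an upper half $L_2$, and does the following.
\begin{enumerate}
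\item Recurse on $L_1$.
\item \emph{Update:} for each pair $(i,j)$ whose level is in $L_2$, replace $F(i,j)$ by the maximum of $F(i,j)$ and $\max_{l:\,h(l)\in L_1}(A[i,l]+B[l,j])$.
\item Recurse on $L_2$.
\end{enumerate}
Consider a pair $(i,j)$ of level $\lambda$. All updates of $F(i,j)$ precede the call on $\{\lambda\}$. For each $l\in\calP(i,j)$ there is exactly one call with $h(l)\in L_1$ and $\lambda\in L_2$. When that call performs its update, the entries $F(i,l)$ and $F(l,j)$ are final, as their level is in $L_1$. By induction on the level and Lemma~\ref{lem:relation}, the procedure ends with $F=f$.

In a call with $|L|=m$, each updated pair contains one of at most $m$ disks. The update thus splits into $O(n/m)$ products of $m\times m$ matrices. (As usual, a sufficiently negative number stands for $-\infty$, and negation converts between $(\max,+)$ and $(\min,+)$.) There are $O(n/m)$ calls at this depth of the recursion, and together they take $O(n^2m^{\tau-2})$ time. As $\tau>2$, the sum over all depths is $O(n^\tau)$.

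One more use of~\eqref{eq:relation} gives $W^*$. We recover an optimal set by searching for a maximizing $l$ and recursing on both sides, at a cost of $O(n)$ per selected disk. We have proved our main result.

\begin{theorem}\label{thm:main}
If the $(\max,+)$ product of $n\times n$ matrices takes $O(n^\tau)$ time, $\tau>2$, then a maximum-weight independent set of $n$ weighted disks in convex position can be found in $O(n^\tau)$ time. In particular, it can be found deterministically in $O(n^{2.993})$ time.
\end{theorem}

\section{The unweighted case}
\label{sec:unweighted}

In this section the weights are integers in $[1,U]$; the unweighted problem is the case $U=1$. We may assume $U<n$, since otherwise the $O(n^3)$ algorithm is fast enough. We show that the sums that matter in an update can be predicted to within $O(U)$. This allows ordinary matrix products to replace the $(\max,+)$ products.

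\subsection{Exchange inequalities}

Fix a threshold $\psi$, and let $V$ be the set of disks of height at most $\psi$. For items $i\le j$, let $a(i,j)$ be the maximum weight of an independent set of disks of $V$ between $i$ and $j$. Define
\[
s(i)=a(i,n+\half),\qquad t(j)=a(\half,j),\qquad \delta(l)=s(l)+t(l).
\]
For a set $S$ of disks, $S_{<l}$ and $S_{>l}$ denote its parts left and right of $l$.

\begin{lemma}\label{lem:one}
Let $S$ and $T$ be independent sets, and let $l\in S$ be higher than all disks of $S_{<l}$. Then at most one disk of $T_{>l}$ has a neighbor in $S_{<l}$. The same holds with left and right exchanged.
\end{lemma}

\begin{proof}
Suppose that $v<v'$ are two such disks, and let $u\in S_{<l}$ be a neighbor of $v$. By~\eqref{eq:shield}, $l\sim v'$. Now $u<l<v<v'$, $u\sim v$, $l\sim v'$, $u\not\sim l$, and $v\not\sim v'$, contradicting Lemma~\ref{lem:cross}.
\end{proof}

\begin{lemma}\label{lem:submod}
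For items $i\le i'<j'\le j$, we have $a(i,j)+a(i',j')\le a(i,j')+a(i',j)+3U$.
\end{lemma}

\begin{proof}
Let $S$ and $T$ attain $a(i,j)$ and $a(i',j')$. If no disk of $S\cup T$ is between $i'$ and $j'$, then $T$ is empty and $S$ splits into a part between $i$ and $j'$ and a part between $i'$ and $j$, so we are done. Otherwise, let $l$ be the highest such disk. The set $X=S_{<l}\cup T_{>l}$ lies between $i$ and $j'$, and the set $Y=T_{<l}\cup S_{>l}$ lies between $i'$ and $j$. All disks of $T\setminus\{l\}$ are lower than $l$.

If $l\in S$, then $X$ and $Y$ are independent by~\eqref{eq:shield}, and $W(X)+W(Y)\ge W(S)+W(T)-2U$. If $l\notin S$, then $W(X)+W(Y)\ge W(S)+W(T)-U$. In this case Lemma~\ref{lem:one}, with the roles of $S$ and $T$ swapped, makes each of $X$ and $Y$ independent after the removal of at most one disk.
\end{proof}

Call a triple $(i,l,j)$ \emph{tight} if $l\in V\cap\calP(i,j)$ and $f(i,l)+W_l+f(l,j)\ge a(i,j)-2U$.

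\begin{lemma}\label{lem:window}
For every $l\in V$ and all items $i<l<j$,
\begin{equation}\label{eq:upper}
f(i,l)\le s(i)-s(l)+U\qquad\text{and}\qquad f(l,j)\le t(j)-t(l)+U.
\end{equation}
If $(i,l,j)$ is tight, then also
\[
f(i,l)\ge s(i)-s(l)-6U,\qquad f(l,j)\ge t(j)-t(l)-6U,
\]
and $\delta(l)\le\delta(x)+9U$ for every disk $x$ between $i$ and $j$.
\end{lemma}

\begin{proof}
Let $S$ attain $f(i,l)$ and let $T$ attain $s(l)$. By Lemma~\ref{lem:one} applied to $S\cup\{l\}$ and $T$, removing at most one disk makes $S\cup T$ independent. So $s(i)\ge f(i,l)+s(l)-U$. The second half of~\eqref{eq:upper} is symmetric.

Let the triple be tight. For any disk $x$ between $i$ and $j$, Lemma~\ref{lem:submod} applied to $i,x,j,n+\half$ gives
\begin{equation}\label{eq:marginal}
a(i,j)-a(x,j)\ge s(i)-s(x)-3U.
\end{equation}
Tightness and $f(l,j)\le a(l,j)$ give $f(i,l)\ge a(i,j)-a(l,j)-3U$. With~\eqref{eq:marginal} for $x=l$, this proves the lower bound on $f(i,l)$. The bound on $f(l,j)$ is symmetric. Finally, $t(j)\le t(x)+U+a(x,j)$. Combining this with~\eqref{eq:marginal} on the left, and tightness with~\eqref{eq:upper} on the right, we get
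\[
s(i)+t(j)-\delta(x)-4U\;\le\; a(i,j)\;\le\; s(i)+t(j)-\delta(l)+5U.\qedhere
\]
\end{proof}

\subsection{Algorithm description}

We make two changes to the procedure of Section~\ref{sec:impl}.

First, we maintain $s$ and $t$ on the walls, starting from zero. Their values on a disk $l$ are $s(l+\half)$ and $t(l-\half)$. In the call on $\{\psi\}$, let $l$ be the disk of height $\psi$. For all walls $p<l<q$, we set
\begin{align*}
s(p)&\leftarrow\max\{s(p),\;F(p,l)+W_l+F(l,n+\half)\},\\
t(q)&\leftarrow\max\{t(q),\;F(\half,l)+W_l+F(l,q)\}.
\end{align*}
Thus, during an update, $s$ and $t$ refer to the threshold $\psi=\max L_1$.

Second, we prune $A$ and $B$ for each update. Let $X$ be the set of disks with heights in $L_1$. For $l\in X$, we treat
\begin{itemize}
\item $A[i,l]$ as $-\infty$ unless $F(i,l)\ge s(i)-s(l)-6U$ and $\delta(l)\le\delta(x)+9U$ for all $x\in X$ between $i$ and $l$;
\item $B[l,j]$ as $-\infty$ unless $F(l,j)\ge t(j)-t(l)-6U$ and $\delta(l)\le\delta(x)+9U$ for all $x\in X$ between $l$ and $j$.
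\end{itemize}

\subsection{Algorithm correctness and implementation}

The table may now underestimate $f$, but we show that it is exact where we need it. Let $p<q$ be walls, let $\psi^*$ be a threshold, and let $S$ be a maximum-weight independent set among the disks of height at most $\psi^*$ between $p$ and $q$. Consider items $i<j$ of $S\cup\{p,q\}$, not both walls, such that all disks of $S$ between them are lower than both. We call every pair $(i,j)$ that arises in this way \emph{useful}.

\begin{lemma}\label{lem:pruned}
We always have $F\le f$. After the call on $\{\psi\}$, we have $F=f$ on all useful pairs of level at most $\psi$, and $s$ and $t$ are correct for the threshold $\psi$.
\end{lemma}

\begin{proof}
Pruning only omits terms of~\eqref{eq:relation}, so $F\le f$. For the rest, we use induction on $\psi$. Let $(i,j)$ be a useful pair of level $\psi$ arising from $S$, and let $S'$ be the part of $S$ between $i$ and $j$.

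By~\eqref{eq:shield}, a disk between $i$ and $j$ that is lower than both has no neighbor in $S$ left of $i$ or right of $j$. Hence any independent subset of $\calP(i,j)$ can replace $S'$ in $S$, and so $f(i,j)=W(S')$. Likewise, any independent set of disks between $i$ and $j$ and lower than both can replace $S'$ together with $i$ and $j$. Therefore $a(i,j)\le W(S')+2U$ for every threshold below $\psi$.

If $S'$ is empty, then $F(i,j)=f(i,j)=0$. Otherwise, let $l$ be its highest disk. The pairs $(i,l)$ and $(l,j)$ also arise from $S$, so $f(i,l)+W_l+f(l,j)=W(S')$. Consider the update with $h(l)\in L_1$ and $\psi\in L_2$. The triple $(i,l,j)$ is tight for the threshold $\max L_1$. By induction, $F(i,l)$, $F(l,j)$, $s$, and $t$ are correct at this time. By Lemma~\ref{lem:window}, both $A[i,l]$ and $B[l,j]$ survive the pruning, and $F(i,j)$ receives the value $W(S')$.

Now let $l$ be the disk of height $\psi$, and let $q$ be a wall. If a set attaining $t(q)$ avoids $l$, the old value of $t(q)$ is correct. Otherwise $(\half,l)$ and $(l,q)$ are useful, and the new candidate equals $t(q)$. The candidate is never too large, by $F\le f$ and the proof of Lemma~\ref{lem:relation}. The argument for $s$ is symmetric.
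\end{proof}

It remains to compute the pruned products. Let $\mu(i,j)$ be the minimum of $\delta(x)$ over $x\in X$ between $i$ and $j$. If both $A[i,l]$ and $B[l,j]$ survive, then $\mu(i,j)\le\delta(l)\le\mu(i,j)+9U$. The pruning rules and~\eqref{eq:upper} then give
\[
-21U\;\le\; A[i,l]+B[l,j]-\bigl(s(i)+t(j)-\mu(i,j)\bigr)\;\le\;3U.
\]
So, for a given pair $(i,j)$, a finite sum is determined by its residue modulo $K=24U+1$.

Replace each finite entry $e$ by the monomial $z^{e\bmod K}$ and each $-\infty$ by $0$, and multiply the matrices over $\mathbb{Z}[z]$. No terms cancel, so entry $(i,j)$ of the product lists the residues of all finite sums, and we read off the largest sum. For $m\times m$ blocks this takes $O(Um^{\omega+\eps/2})$ time up to factors polylogarithmic in $n$~\cite{AGM}. The pruning and the values $\mu(i,j)$ cost $O(nm)$ per update, using a table of range minima of $\delta$ on $X$. Maintaining $s$ and $t$ costs $O(n^2)$ in total.

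We sum over the recursion as in Section~\ref{sec:impl}. In the end $W^*=t(n+\half)$. Every positive entry of $F$ equals some $A[i,l]+B[l,j]$, so an optimal set is recovered as before.

\begin{theorem}\label{thm:small}
For $n$ disks in convex position with integer weights in $[1,U]$, a maximum-weight independent set can be found in $O(Un^{\omega+\eps})$ time. In particular, a maximum independent set can be found in $O(n^{\omega+\eps})$ time, which is $O(n^{9/4+\eps})$.
\end{theorem}

\section{The unit-disk case}
\label{sec:unit}

Suppose that all disks have the same radius, so that their centers lie on the boundary of the convex hull of the centers. We identify disks with centers and keep only the heaviest of any coinciding ones. We scale so that two centers are neighbors when their distance is at most $1$. Lemma~\ref{lem:cross} holds for the order of the centers along their hull, because $\overline{p_ip_k}$ meets $\overline{p_jp_l}$ and the first case of its proof applies.

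Rotate the plane so that a farthest pair of centers is horizontal. Let $x_1,\ldots,x_m$ be the lower chain from left to right, including this pair, and let $y_1,\ldots,y_{m'}$ be the other centers from left to right. The order along the hull is $x_1,\ldots,x_m,y_{m'},\ldots,y_1$.

\begin{lemma}\label{lem:chain}
Let $c_1,c_2,\ldots$ be either of the two chains.
\begin{enumerate}
\item If $i<j<l$, $c_i\not\sim c_j$, and $c_j\not\sim c_l$, then $c_i\not\sim c_l$.
\item In $O(n^2)$ time we can compute values $\pi(j)<j$ and $\sigma(i)>i$ such that, for $i<j$, we have $c_i\not\sim c_j$ if and only if $i\le\pi(j)$ or $\sigma(i)\le j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The segment $\overline{x_1x_m}$ is a longest side of the triangle $x_1c_jx_m$, so the angle at $c_j$ is at least $60^\circ$. By convexity, $\angle c_ic_jc_l\ge60^\circ$ as well. The law of cosines gives $|c_ic_l|\ge\min\{|c_ic_j|,|c_jc_l|\}>1$.

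For the second claim, reflect the chain if necessary so that it is concave. Let $\pi(j)$ be the largest $i<j$ such that $c_i\not\sim c_j$ and $c_i$ is not above $c_j$, or $0$ if there is none. By concavity, every point before $c_{\pi(j)}$ is to its left and not above it, and so is even farther from $c_j$. Symmetrically, let $\sigma(i)$ be the smallest $j>i$ such that $c_i\not\sim c_j$ and $c_j$ is not above $c_i$, or $\infty$ if there is none. Every point after $c_{\sigma(i)}$ is even farther from $c_i$. Each non-neighboring pair is covered by one of the two definitions.
\end{proof}

\paragraph{Subproblems.}
Let $g(i,j)$ be the maximum weight of an independent set whose last points on the two chains are $x_i$ and $y_j$. The index $0$ means that a chain is unused, and $x_0,y_0$ are dummies without neighbors. We have $g(0,0)=0$, and $g(i,j)=-\infty$ if $x_i\sim y_j$. Also, $W^*=\max_{i,j}g(i,j)$.

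For a pair $(i,j)$, call $x_i$ \emph{removable} if $i\ge1$ and there is no $j'<j$ with $y_{j'}\sim x_i$ and $y_{j'}\not\sim y_j$. Define removability of $y_j$ symmetrically. If $(i,j)\ne(0,0)$, one of the two points is removable. This is clear if $i=0$ or $j=0$. Otherwise, two witnesses $x_{i'}$ and $y_{j'}$ to the contrary would make $x_{i'},x_i,y_j,y_{j'}$ violate Lemma~\ref{lem:cross}.

If $x_i\not\sim y_j$ and $x_i$ is removable, then
\begin{equation}\label{eq:unit}
g(i,j)=W(x_i)+\max\{g(i',j): 0\le i'<i,\ x_{i'}\not\sim x_i\}.
\end{equation}
Indeed, deleting $x_i$ from a set counted on the left gives a set counted on the right. Conversely, $x_i$ can be added to any set counted on the right: it has no neighbor on its own chain by Lemma~\ref{lem:chain}(1), and none on the other chain because it is removable. A symmetric formula holds if $y_j$ is removable.

\paragraph{Implementation.}
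By Lemma~\ref{lem:chain}(2), a point $x_i$ with $i\ge1$ fails to be removable for $(i,j)$, $j\ge1$, exactly when
\[
\min\{j':y_{j'}\sim x_i\}\le\pi(j)\qquad\text{or}\qquad\min\{\sigma(j'):y_{j'}\sim x_i\}\le j,
\]
where $\pi$ and $\sigma$ belong to the upper chain. Both minima depend only on $i$, so each test takes constant time after $O(n^2)$ preprocessing.

We fill in the table in lexicographic order. By Lemma~\ref{lem:chain}(2) for the lower chain, the maximum in~\eqref{eq:unit} is the larger of $\max_{i'\le\pi(i)}g(i',j)$ and $\max_{\sigma(i')\le i}g(i',j)$. The first is a stored prefix maximum of column $j$. The second is a running maximum for column $j$, into which $g(i',j)$ is inserted once, when $i$ reaches $\sigma(i')$. Rows are handled in the same way. Each entry thus costs constant amortized time, and backtracking yields the set.

\begin{theorem}\label{thm:unit}
A maximum-weight independent set of $n$ weighted congruent disks in convex position can be found in $O(n^2)$ time.
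\end{theorem}

\section{Lower bounds}
\label{sec:lower}

Fix $k\ge1$; constants in this section may depend on $k$. Let $H$ be a graph on $[N]=\{1,\ldots,N\}$ with edge weights in $[0,M]$, where $M\ge1$. We reduce finding a maximum-weight $3k$-clique of $H$ to our problem. Three chains of disks will each carry a $k$-tuple of vertices, and contacts between the chains will pass one vertex at a time.

\subsection{Defining the disks}

For a vector $z=(\alpha,\beta)$ with $\beta>0$, let $D(z)$ be the disk of radius $1/(2\beta^2)$ that touches the $x$-axis from above at $\alpha/\beta$. Any set of such disks is in convex position. Two disks of radii $r,r'$ that touch the axis from above at $x,x'$ are disjoint exactly when $(x-x')^2>4rr'$. Hence
\begin{equation}\label{eq:det}
D(z)\cap D(z')=\emptyset\quad\Longleftrightarrow\quad|\det(z,z')|>1.
\end{equation}

Let $\Gamma$ be the following graph on the vertices $1,\ldots,6k$. It has three paths $P_0,P_1,P_2$, each on $2k$ consecutive vertices, and each path edge is directed toward its larger end. For $g\in\mathbb{Z}_3$ and $1\le t\le k$, the \emph{rung} $(g,t)$ is an edge directed from the $t$-th last vertex of $P_g$ to the $t$-th vertex of $P_{g+1}$. Every vertex is on exactly one rung. If the vertices are placed in order on a circle, no two edges cross.

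\begin{lemma}\label{lem:base}
There are rational vectors $z_1,\ldots,z_{6k}$ with positive second coordinates such that, for $u<v$, $\det(z_u,z_v)=1$ if $u$ and $v$ are adjacent in $\Gamma$, and $\det(z_u,z_v)\ge4/3$ otherwise.
\end{lemma}

\begin{proof}
Extend $\Gamma$ to a triangulation of the convex $6k$-gon. Put $\lambda_{uv}=1$ on the edges of $\Gamma$ and $\lambda_{uv}=3/2$ on the added edges. Start with $z_1=(\lambda_{1,6k},1)$ and $z_{6k}=(0,1)$, and add the triangles one at a time, moving away from this side. Each step adds a vertex $w$ between two vertices $u<v$ that are consecutive among those already placed, and $\det(z_u,z_v)=\lambda_{uv}$. Set
\[
z_w=(\lambda_{wv}z_u+\lambda_{uw}z_v)/\lambda_{uv}.
\]
Then $\det(z_u,z_w)=\lambda_{uw}$ and $\det(z_w,z_v)=\lambda_{wv}$. Any other placed vertex $y$ is not adjacent to $w$. If $y<u$, then $\det(z_y,z_w)\ge(1+1)/(3/2)=4/3$ by induction. The case $y>v$ is symmetric.
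\end{proof}

An \emph{option} at a vertex $v$ of $\Gamma$ is a pair $(a,x)\in[N]^k\times[N]$. Let $\bar a\in[N^k]$ be the lexicographic rank of $a$. The \emph{label} of the option is $\bar a$ on the path edges at $v$, and $x$ on the rung at $v$.

\begin{lemma}\label{lem:options}
In $O(N^{k+1})$ time we can assign a disk to each option and a sign $\theta_e=\pm1$ to each edge of $\Gamma$ so that the following hold.
\begin{enumerate}
\item Options at the same vertex intersect, and options at distinct nonadjacent vertices are disjoint.
\item Options at the tail and the head of an edge $e$, with labels $y$ and $y'$ on $e$, are disjoint if and only if $\theta_e(y'-y)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
An option at $v$ gets the disk $D(z_v+\eta\xi)$. The vector $\xi$ depends on the option and will have length $O(N^{k+1})$. We take $\eta=1/(CN^{2k+2})$ for a large constant $C$, chosen last. The first claim then follows from~\eqref{eq:det} and Lemma~\ref{lem:base}.

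For an edge $e$ with ends $u<v$, define the linear forms $\ell_{u,e}(\xi)=\det(\xi,z_v)$ and $\ell_{v,e}(\xi)=\det(z_u,\xi)$. Then
\[
\det(z_u+\eta\xi,\,z_v+\eta\xi')=1+\eta\bigl(\ell_{u,e}(\xi)+\ell_{v,e}(\xi')+\eta\det(\xi,\xi')\bigr),
\]
and $|\eta\det(\xi,\xi')|<1/2$ for large $C$. So the two disks are disjoint if $\ell_{u,e}(\xi)+\ell_{v,e}(\xi')\ge1/2$, and they intersect if this sum is at most $-1/2$. No two of the vectors $z_v$ are parallel, so any two forms at the same vertex are linearly independent. We may therefore define $\xi$ by prescribing the values of two forms.

For the option $(a,x)$, we prescribe the form of the rung to be $-x$ at a tail and $x+1/2$ at a head. The sum on a rung is then $x'-x+1/2$, as required with $\theta_e=1$.

Now let $v_1,\ldots,v_{2k}$ be one of the paths, with edges $e_t=v_tv_{t+1}$. For $1<t<2k$, the form $\ell_{v_t,e_t}$ equals $\mu_t\ell_{v_t,e_{t-1}}$ plus a constant multiple of the form of the rung, for some constant $\mu_t\ne0$. Define constants
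\[
c_1=1,\quad b_1=0,\qquad c_t=-\mu_tc_{t-1},\quad b_t=-\mu_t\bigl(b_{t-1}+|c_{t-1}|/2\bigr).
\]
Let $Q=C_0N$ for a large constant $C_0$. For the option $(a,x)$, prescribe $\ell_{v_1,e_1}=-Q\bar a$ at $v_1$, and $\ell_{v_{t+1},e_t}=Q(c_t\bar a+b_t+|c_t|/2)$ at $v_{t+1}$. It follows that $\ell_{v_t,e_t}=-Q(c_t\bar a+b_t)+O(N)$ for all $t<2k$, where the hidden constant does not depend on $C_0$. The sum on $e_t$ is thus
\[
Q\bigl(c_t(\bar a'-\bar a)+|c_t|/2\bigr)+O(N).
\]
For large $C_0$, this is at least $1/2$ if $c_t(\bar a'-\bar a)\ge0$, and at most $-1/2$ otherwise. We let $\theta_{e_t}$ be the sign of $c_t$. All prescribed values are $O(N^{k+1})$, as promised.
\end{proof}

\paragraph{Weights.}
An option $(a,x)$ at the head of a rung is \emph{responsible} for the $k$ pairs $(x,a_r)$. An option at the first vertex of a path is, in addition, responsible for the pairs $(a_r,a_{r'})$ with $r<r'$. We discard every option that is responsible for a pair that is not an edge of $H$. At the tail of rung $(g,t)$, we discard every option with $x\ne a_t$. The \emph{payoff} of a remaining option is the total weight of its pairs.

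Let $Y=\binom{3k}{2}M+1$ and $Z=20kN^kY$. An option at $v$ with labels $y_e$ gets the positive weight
\[
Z+\text{payoff}+Y\sum_{e\text{ leaving }v}\theta_ey_e-Y\sum_{e\text{ entering }v}\theta_ey_e .
\]

\subsection{Correctness}

An independent set has at most one option at each vertex of $\Gamma$. Its options are responsible for at most $3k^2+3\binom k2=\binom{3k}2$ pairs, so its total payoff is less than $Y$. If it misses a vertex, its weight is at most $(6k-1)Z+Y+18kN^kY<6kZ$. Otherwise, by Lemma~\ref{lem:options}, its weight is
\[
6kZ+\text{total payoff}-Y\sum_e|y_e-y'_e|,
\]
where $y_e$ and $y_e'$ are the two labels on $e$. This is at least $6kZ$ if and only if the labels agree on every edge.

Suppose that they agree. Then all options on $P_g$ have the same tuple $a^g$, and the option at the head of rung $(g,t)$ has $x=a^g_t$. The options are therefore responsible for each pair of the $3k$ entries of $a^0,a^1,a^2$ exactly once. These entries form a clique of $H$ whose weight is the total payoff. Conversely, each $3k$-clique yields such a set of options, which is independent by Lemma~\ref{lem:options}.

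Hence $H$ has a $3k$-clique if and only if $W^*\ge6kZ$, and in that case $W^*-6kZ$ is the maximum weight of such a clique.

\begin{theorem}\label{thm:lower}
For every fixed $k$, finding a maximum-weight $3k$-clique in an $N$-vertex graph with integer edge weights in $[0,M]$ reduces in $O(N^{k+1})$ time to finding a maximum-weight independent set of $O(N^{k+1})$ disks in convex position. The disks touch a common line, have rational centers and radii with $O(\log N)$ bits, and have integer weights $O(N^kM)$. Their radii differ by at most a constant factor.
\end{theorem}

\begin{corollary}\label{cor:clique}
If our problem can be solved in $O(n^\gamma)$ time for polynomially bounded integer weights, then maximum-weight $3k$-clique with such weights can be solved in $O(N^{\gamma(k+1)})$ time. If $\gamma<\tau$, this is polynomially faster than $N^{\tau k}$ for all large $k$. If $\gamma<\omega$, it also beats the $N^{\omega k+o(1)}$ bound of~\cite{NP} for detecting an unweighted $3k$-clique.
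\end{corollary}

A \emph{$(\max,+)$ circuit} computes with variables, constants, and two-input $\max$ and $+$ gates. Once the disks are fixed, the recurrence~\eqref{eq:relation} is such a circuit in the weights, with $O(n^3)$ gates. We use the following known bound: a $(\max,+)$ circuit that computes the maximum weight $\kappa(w)$ of a $3k$-clique of $K_N$, for all nonnegative edge weights $w$, has $\Omega(N^{3k})$ gates. This is Schnorr's bound~\cite{Schnorr}, transferred to these circuits by the method of Jerrum and Snir~\cite{JS}; see~\cite{Jukna}.

\begin{corollary}\label{cor:circuit}
For every $\eps>0$, there are arbitrarily large sets of $n$ disks in convex position for which every $(\max,+)$ circuit that computes $W^*$ for all positive weights has $\Omega(n^{3-\eps})$ gates.
\end{corollary}

\begin{proof}
Apply the construction to $H=K_N$ with $M=1$; the analysis above allows real edge weights. Each disk weight is a constant plus a sum of $O(1)$ edge weights. Adding $O(N^{k+1})$ gates to a circuit for $W^*$ thus gives a circuit $\Phi$ with $\Phi(w)=6kZ+\kappa(w)$ whenever all edge weights are in $[0,1]$.

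At each $\max$ gate whose inputs differ at $w=0$, keep only the larger input. Then replace all constants by $0$. By induction over the gates, the new circuit computes $\Phi(w)-\Phi(0)=\kappa(w)$ for all sufficiently small $w\ge0$. Both the new circuit and $\kappa$ are positively homogeneous, so they agree for all $w\ge0$. The original circuit therefore has $\Omega(N^{3k})=\Omega(n^{3k/(k+1)})$ gates, and we choose $k$ large.
\end{proof}

\section{The dispersion problem}
\label{sec:dispersion}

Given $\calD$ and an integer $2\le k\le n$, the \emph{dispersion problem} asks for $k$ disks whose smallest pairwise distance is as large as possible. Here the distance between $D_i$ and $D_j$ is $\max\{0,|p_ip_j|-r_i-r_j\}$. We use the reduction of~\cite{TW26}, which gave an $O(n^3\log^2n)$ bound.

\begin{theorem}
The dispersion problem for $n$ disks in convex position can be solved in $O(n^{\omega+\eps})$ time. For congruent disks, and in particular for points, it can be solved in $O(n^2\log n)$ time.
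\end{theorem}

\begin{proof}
Call $r\ge0$ \emph{feasible} if some $k$ disks have all pairwise distances greater than $r$. Increasing every radius by $r/2$ preserves convex position and congruence, and $r$ is feasible exactly when the enlarged disks have an independent set of size $k$. We test this by Theorem~\ref{thm:small} or Theorem~\ref{thm:unit}.

Sort the set $R$ consisting of $0$ and all pairwise distances. If $0$ is not feasible, any $k$ disks are optimal. Otherwise, find the largest feasible $r\in R$ by binary search, with $O(\log n)$ tests. The $k$ disks found for $r$ have minimum distance at least the next value of $R$. That value is not feasible, so they are optimal.
\end{proof}

\end{document}
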